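# The Bott–Cattaneo–Rossi invariants by inclusion–exclusion on a polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo and Rossi obtained invariants of long knots $\mathbb R^n\hookrightarrow\mathbb R^{n+2}$ from Wilson surfaces in $BF$ theory. We give a short proof of their invariance theorem, in all orders and for both parities of $n$. We write their sum of Feynman integrals as an alternating sum over the independent sets of a polygon, which makes the signs and cancellations explicit. One vanishing lemma then handles both the hidden faces and the four-dimensional anomaly. It also shows that the anomaly is exact in every even dimension.

## 1. The theorem

Fix $n\ge2$, $m=n+2$ and $k\ge2$. A *long knot* is an embedding $f:\mathbb R^n\to\mathbb R^m$ equal to a fixed linear one outside a compact set. An *invariant* is a function of $f$ that is constant along smooth compactly supported isotopies.

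### Graphs

Our graphs have ordered vertices, each *bound* or *free*, and ordered directed edges, each of type $\theta$ or $\eta$. An $\eta$-edge joins two bound vertices.

A point of the configuration space $C_\Gamma(f)$ consists of a point $x_v\in\mathbb R^n$ for each bound vertex and a point $z_v\in\mathbb R^m$ for each free vertex. We put $z_v=f(x_v)$ for bound $v$, and require all the $z_v$ to be distinct. The order of the vertices orients $C_\Gamma(f)$.

Let $w_d$ be the rotation-invariant volume form of mass one on $S^d$. An edge $i\to j$ carries, according to its type, the form
$$\theta_{ij}=\Big(\frac{z_j-z_i}{|z_j-z_i|}\Big)^{*}w_{n+1}\qquad\text{or}\qquad \eta_{ij}=\Big(\frac{x_j-x_i}{|x_j-x_i|}\Big)^{*}w_{n-1}.$$
Let $\omega_\Gamma$ be the ordered product of these forms.

### The polygon formula

Call $L\subset\mathbb Z/2k$ *independent* if it has no two consecutive elements. For such $L$, define a graph $\Gamma_L$ with vertices $1,\dots,2k$ and edges $e_1,\dots,e_{2k}$:

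- $e_j$ goes from $j$ to the next vertex, cyclically, that is not in $L$;
- $e_j$ has type $\eta$ if $j$ is even and $j\notin L$, and type $\theta$ otherwise;
- $j$ is free if $j$ is odd and $j-1\in L$, and bound otherwise.

Thus $\Gamma_\varnothing$ is the alternating polygon $\theta_{12}\eta_{23}\theta_{34}\cdots\eta_{2k,1}$. Putting $j$ in $L$ makes the cycle bypass $j$, and turns $e_j$ into a *leg* with *foot* $j$. Define
$$\boxed{\ \Theta_k(f)=\frac1k\sum_{L\text{ independent}}(-1)^{|L|}\int_{C_{\Gamma_L}(f)}\omega_{\Gamma_L}.\ }\tag{1}$$
This is the Bott–Cattaneo–Rossi sum of order $k$. Section 6 matches it with the published definitions, including every coefficient of the formulas for $\Theta_2$ and $\Theta_3$ in [CR].

### The correction term

Let $\mathcal I$ be the space of injective linear maps $\alpha:\mathbb R^n\to\mathbb R^m$. Let $\widehat C_\Gamma(\alpha)$ be $C_\Gamma(\alpha)$ modulo dilations and translations, with the quotient orientation. Translations are along $\alpha(\mathbb R^n)$, or along $\mathbb R^m$ if $\Gamma$ has no bound vertex.

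Integrating $\omega_\Gamma$ over the fibres $\widehat C_\Gamma(\alpha)$ gives a form $\widehat I(\Gamma)$ on $\mathcal I$. The *anomaly* is the $(n+1)$-form
$$\widehat\Theta_k=\frac1k\sum_L(-1)^{|L|}\,\widehat I(\Gamma_L).$$

Put $T(f,x)=df(x)\in\mathcal I$, and write $p_*$ for integration over $x\in\mathbb R^n$. Let $V\subset\mathcal I$ be the Stiefel manifold of isometric maps. Choose any smooth homotopy $h$ from the identity of $\mathcal I$ to a map $r:\mathcal I\to V$. Following [CR], put
$$\widetilde\Theta_k=\int_0^1h^*\widehat\Theta_k,\qquad \overline\Theta_k=\Theta_k+p_*T^*\widetilde\Theta_k .$$

**Theorem.** *Let $k\ge2$.*

**(a)** *If $n$ is odd, $\Theta_k$ is an invariant.*

**(b)** *If $n=2$, $\overline\Theta_k$ is an invariant.*

**(c)** *If $n$ is even, then $d\overline\Theta_k=p_*T^*r^*(\widehat\Theta_k|_V)$, and $\widehat\Theta_k|_V$ is $SO(m)\times SO(n)$-invariant. Hence every finite sum $\sum c_k\overline\Theta_k$ with coefficients in a certain subspace of finite codimension is an invariant.*

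**(d)** *If $n$ is even, then $\widehat\Theta_k=d\beta_k$ for some form $\beta_k$ on $\mathcal I$, and $\Theta_k-p_*T^*\beta_k$ is an invariant.*

### Previous work

The invariant of order two is due to Bott [B]. Parts (a)–(c) are the invariance results of Cattaneo and Rossi [CR, Propositions 6.2 and 6.3, §6.4]. In particular, (b) with $k=3$ is their invariant of long 2-knots. They refer to Rossi's thesis [R] for the vanishing arguments. There are three later treatments.

- Watanabe [W, Appendix A] proves (a), and (b) for $k=3$. He adds auxiliary spheres to the configuration spaces, orients these spaces through half-edges, and uses a weight system satisfying four families of graph relations.
- Sakai [S] and Sakai–Watanabe [SW] use graph complexes with parity-dependent orientations, and also treat higher codimension. For even $n$ in codimension two, the correction in [SW] is defined on embeddings equipped with a regular homotopy to the trivial one.
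- Leturcq [L1] proves (a) for more general propagators and ambient manifolds. He uses exactly the graphs occurring in (1), oriented through half-edges. An even-dimensional version is computed in [L2], where the proof that it is well defined is deferred.

### What is new

Like these authors, we apply Stokes' theorem on compactified configuration spaces. We make two simplifications.

1. **Formula (1) replaces the graph formalism.** The proof needs no graph relations, weight system, automorphism groups or half-edge orientations. The collapse of $e_j$ in $\Gamma_L$ has sign $(-1)^{|L|+j}$ for every $n$. These terms cancel by toggling or moving one element of $L$.
2. **The hidden-face lemma also settles the even-dimensional anomaly.** We prove it for all proper subgraphs and for arbitrary forms on the $\eta$-edges, at no extra cost. It then replaces the graph-by-graph study of the anomaly and the separate horizontality argument invoked in [CR, §6.3].

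The second point also gives (d), which I have not found in the literature. It says that in every even dimension each order can be corrected separately by a local term.

## 2. Preliminaries

### Compactification

The only fact about configuration spaces that we quote is the standard compactification [BT, Appendix]. For long knots, see also [L1, §2.4] and [SW, §§3.1–3.2].

The spaces $C_\Gamma(f)$ and $\widehat C_\Gamma(\alpha)$ are interiors of compact manifolds with corners. These form smooth bundles as $f$ or $\alpha$ varies, and the edge directions extend smoothly to them. The codimension-one faces of $C_\Gamma(f)$ are of two kinds.

- **A set $S$ of at least two vertices collides.** The face fibres over $C_{\Gamma/S}(f)$, where the merged vertex is bound if $S$ contains a bound vertex. The fibre is $\widehat C_{\Gamma|S}$, where $\Gamma|S$ is the induced subgraph. If the merged vertex is bound and lies at $x$, this fibre is taken at $\alpha=df(x)$. Edges inside $S$ carry the forms of this linear model. The other edge forms are pulled back from $C_{\Gamma/S}(f)$.
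- **A nonempty set $S$ goes to infinity.** The forms of the edges meeting $S$ are pulled back from a fixed manifold of dimension $\sum_{v\in S}d_v-1$. Here $d_v=n$ for bound $v$ and $d_v=m$ for free $v$.

The codimension-one faces of $\widehat C_\Gamma(\alpha)$ are the collisions of proper subsets $S$. They have the same description, with base $\widehat C_{\Gamma/S}(\alpha)$.

Thus all our integrals converge absolutely. By Stokes' theorem, the differential of the fibre integral of a closed form is the sum of its integrals over the faces, up to an overall sign. This sign is the same for all $\Gamma_L$, since the relevant dimensions and degrees have the same parity for all $L$.

### Signs

Since $m\equiv n \pmod 2$, one sign rule suffices.

> **(★)** Exchanging two vertices, or reflecting one vertex through a point, multiplies the orientation by $(-1)^n$. Exchanging two edge forms multiplies the integrand by $(-1)^{n-1}$. Doing one of each gives $-1$.

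### The vertices of $\Gamma_L$

The graph $\Gamma_L$ is connected, and its vertices are of five kinds.

| vertex $j$ | kind | incoming edges | outgoing edge |
|---|---|---|---|
| $j\in L$ | bound | none | leg ($\theta$) |
| $j-1\in L$, $j$ odd | free | leg and $\theta$ | $\theta$ |
| $j-1\in L$, $j$ even | bound | leg and $\eta$ | $\eta$ |
| $j-1,j\notin L$, $j$ odd | bound | $\eta$ | $\theta$ |
| $j-1,j\notin L$, $j$ even | bound | $\theta$ | $\eta$ |

As in [L1], split the degree of a $\theta$-edge into $n$ at its tail and $1$ at its head. Put the degree $n-1$ of an $\eta$-edge at its tail. By the table, each vertex $v$ receives exactly $d_v$.

So $\omega_{\Gamma_L}$ has degree $\dim C_{\Gamma_L}(f)$. Moreover, the edges meeting a set $S$ have total degree at least $\sum_{v\in S}d_v$. Hence **$\omega_{\Gamma_L}$ vanishes on every face at infinity.**

## 3. Proper subgraphs vanish

In the linear model we allow more general forms on the $\eta$-edges. Let $B$ be a manifold with a smooth map to $\mathcal I$, and let $\lambda$ be any $(n-1)$-form on $B\times S^{n-1}$. Using $\lambda$ in place of $w_{n-1}$ gives forms $\widehat I^\lambda(\Gamma)$ and $\widehat\Theta_k^\lambda$ on $B$.

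**Lemma 1.** *Let $\Delta\ne\Gamma_L$ be a subgraph of $\Gamma_L$, not necessarily induced, with at least three vertices. Then $\widehat I^\lambda(\Delta)=0$.*

*Proof.* The integral vanishes in each of three situations. These local arguments are standard; compare [K, BT, R, L1].

(A) *A vertex $v$ has no edge, or it has one edge and is not a bound vertex attached to a free one.* Move $v$ alone: arbitrarily in the first case, and along its edge in the second. No edge direction changes. Two other points stay fixed, so this motion gives a nonzero tangent vector to the fibre $\widehat C_\Delta$. At every point, therefore, a nonzero vertical vector annihilates the integrand.

(B) *A vertex $v$ has exactly two edges, and either $v$ is free or both are $\eta$-edges.* Reversing a $\theta$-edge changes at most a sign, so we may assume the edges are $a\to v\to b$. The reflection $z_v\mapsto z_a+z_b-z_v$, defined off a null set, exchanges the two edge vectors. By (★), the integral equals its negative.

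(C) *Two bound univalent vertices are attached to the same vertex by $\theta$-edges.* Exchange them and use (★).

Suppose none of these occurs in $\Delta$. We show that each vertex of $\Delta$ keeps all the edges it has in $\Gamma_L$.

- A foot keeps its edge, by (A).
- A free vertex keeps all three edges, by (A) and (B).
- A bound trivalent vertex of $\Gamma_L$ cannot lie in $\Delta$. Its leg is absent, by (A) applied to the foot. It then has at most two edges, all of type $\eta$, contrary to (A) or (B).
- Suppose a bivalent vertex of $\Gamma_L$ lies in $\Delta$ and loses an edge. By (A), it is attached to a free vertex. That vertex keeps its leg, so (C) occurs.

Since $\Gamma_L$ is connected, $\Delta=\Gamma_L$, a contradiction. ∎

## 4. The cancellation

**Proposition 2.**

(i) $d\Theta_k=p_*T^*\widehat\Theta_k$.

(ii) *If $\lambda$ is closed and has integral one over $S^{n-1}$, then $\widehat\Theta_k^\lambda$ is closed. In particular, $\widehat\Theta_k$ is closed.*

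The overall sign of $\widehat\Theta_k$ depends on the orientation of the group of translations and dilations. As in [CR], it is fixed so that (i) holds with a plus sign.

*Proof.* Apply Stokes' theorem, on $C_{\Gamma_L}$ for (i) and on $\widehat C_{\Gamma_L}$ for (ii). Faces at infinity contribute nothing, by §2. Collisions of proper subsets with at least three vertices contribute nothing, by Lemma 1. The collision of all vertices occurs only in (i), and gives $p_*T^*\widehat\Theta_k$. If two nonadjacent vertices collide, the integrand is pulled back from the base of a sphere bundle with positive-dimensional fibres, so it contributes nothing.

It remains to cancel the faces $(L,j)$ on which the edge $e_j:j\to j'$ of $\Gamma_L$ collapses. If both $j-1$ and $j+1$ lie in $L$, their legs end at the same point on this face. Exchanging the two feet shows, by (★), that the face contributes zero. Discard these faces. This also removes the only collapsing double edges, which occur when $k=|L|=2$.

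*The sign of a face.* Put $g=x_j-x_{j'}$ if both ends are bound, and $g=z_j-z_{j'}$ otherwise. Use $g$ as the $j$-th coordinate and the merged vertex as the $j'$-th. This change of coordinates preserves orientation. Indeed, it is a shear unless $j$ is bound and $j'$ is free. In that case it is
$$(x_j,z_{j'})\mapsto(f(x_j)-z_{j'},\,x_j),$$
which has sign $(-1)^m(-1)^n=1$.

Moving $g$ and the form of $e_j$ to the front costs $(-1)^{j-1}$, by (★). Let $\kappa$ be the integral of that form over the sphere of directions of $g$. Call $e_j$ a *chord* if it is a $\theta$-edge between bound vertices. For a chord, $\kappa$ is the pullback of a fixed 2-form on $\mathcal I$ by the derivative of the knot at the merged vertex. For every other edge, $\kappa=(-1)^n$.

Up to a factor common to all faces, the contribution of $(L,j)$ is therefore
$$(-1)^{|L|+j}\int\kappa\wedge\omega_{\Gamma_L/e_j}.\tag{2}$$
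Here $\Gamma_L/e_j$ has the vertices $i\ne j$ and the edges $e_i$, $i\neq j$, in their original order. The same computation applies in (ii), since for every $L$ we divide by the same oriented group.

*Toggle.* Suppose $j-1,j,j+1\notin L$, and pair
$$(L,\,j)\quad\longleftrightarrow\quad(L\cup\{j\},\,j).$$
The two contracted graphs are identical: in both, $e_{j-1}$ ends at a bound vertex $j+1$ with no leg. The collapsed edges are both chords if $j$ is odd, and neither is a chord if $j$ is even. So the integrals in (2) agree. The signs are opposite, because $|L|$ changes by one.

*Move.* Suppose $j-1,j,j+1,j+2\notin L$, and pair
$$(L\cup\{j+1\},\,j)\quad\longleftrightarrow\quad(L\cup\{j\},\,j+1).$$
Rotating all labels by two changes nothing, by (★), so assume $j<2k$. Each collapsed edge is an $\eta$-edge or has a free end, so neither is a chord. In both contracted graphs, $e_{j-1}$ ends at a bound vertex $j+2$ carrying one leg. The graphs differ only in whether that leg and its foot are numbered $j+1$ or $j$, which does not affect the order. So the integrals in (2) agree. The signs are opposite, because $j$ changes by one.

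The toggle pairs all faces $(L,j)$ for which $L$ contains no neighbour of $j$. The move pairs all those for which it contains exactly one. No face is left. ∎

## 5. The anomaly, and the proof of the Theorem

**Proof of (a).** The map negating all points multiplies each of the $2k$ edge forms by $-1$, so it fixes $\omega_{\Gamma_L}$. It preserves the orientation of the even-dimensional space $C_{\Gamma_L}(\alpha)$. It commutes with dilations and reverses the orientation of the translation group $\mathbb R^n$. Hence it reverses the orientation of $\widehat C_{\Gamma_L}(\alpha)$, and $\widehat\Theta_k=0$. (This symmetry argument is standard.) Now apply Proposition 2(i). ∎

From now on $n$ is even, so $p_*$ commutes with $d$. The forms to which we apply $p_*$ have compact support in $x$, since $T$ is constant for large $x$.

**Proof of (c).** Since $\widehat\Theta_k$ is closed, the homotopy formula gives
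$$d\widetilde\Theta_k=r^*(\widehat\Theta_k|_V)-\widehat\Theta_k.$$
With Proposition 2(i), this is the stated formula for $d\overline\Theta_k$. The form $\widehat\Theta_k|_V$ is invariant because $w_{n+1}$ and $w_{n-1}$ are. Invariant forms on the homogeneous space $V$ form a finite-dimensional space. So $\sum c_k\widehat\Theta_k|_V=0$ imposes finitely many linear conditions on the $c_k$. ∎

Let $G$ be the Grassmannian of oriented $n$-planes $P\subset\mathbb R^m$. Let $E\to G$ be the bundle of unit vectors $u\in P$. We regard forms on $E$ as forms on $\mathcal I\times S^{n-1}$, by pulling back along
$$(\alpha,v)\mapsto\big(\alpha(\mathbb R^n),\ \alpha v/|\alpha v|\big).$$

**Lemma 3.** *Let $\chi$ be an $SO(m)$-invariant $(n-1)$-form on $E$, and let $c$ be any $(n-1)$-form on $\mathcal I$. Then $\widehat\Theta_k^{\chi-c}=0$.*

*Proof.* Expand the integrands. A term containing $c$ integrates to a multiple of $\widehat I^\chi(\Delta)$, where $\Delta$ is some $\Gamma_L$ with at least one $\eta$-edge deleted. It vanishes by Lemma 1, as $2k\ge3$. Hence $\widehat\Theta_k^{\chi-c}=\widehat\Theta_k^{\chi}$.

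In the coordinates $z_v$, the oriented fibres and the integrands defining $\widehat\Theta_k^\chi$ depend only on the oriented plane $P=\alpha(\mathbb R^n)$. So $\widehat\Theta_k^\chi$ is pulled back from an $SO(m)$-invariant form on $G$, of odd degree $n+1$. The rotation $1_P\oplus(-1_{P^\perp})$ fixes $P$ and acts as $-1$ on $T_PG=\operatorname{Hom}(P,P^\perp)$. Every invariant form of odd degree on $G$ is therefore zero. ∎

**Proof of (b).** Let $n=2$. Take $\chi=\frac1{2\pi}\langle du,Ju\rangle$, where $J$ is the positive quarter turn in $P$. Let $\alpha_1,\alpha_2$ be the columns of $\alpha$, and put $c=\frac1{2\pi}\langle d\alpha_1,\alpha_2\rangle$. Over $V$ we have $u=\cos\varphi\,\alpha_1+\sin\varphi\,\alpha_2$, and therefore
$$\chi-c=\frac{d\varphi}{2\pi}=w_1 .$$
Lemma 3 gives $\widehat\Theta_k|_V=0$. By (c), $d\overline\Theta_k=0$. ∎

This completes the proof of the results of Cattaneo and Rossi.

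**Proof of (d).** Take a global angular form $\chi$ on $E$ [BTu, §11]. This is an $(n-1)$-form with integral one on each fibre, whose differential is pulled back from $G$. By averaging, we may assume it is $SO(m)$-invariant.

Fix $v_0\in S^{n-1}$, and let $c$ be the restriction of $\chi$ to $\mathcal I\times\{v_0\}$. Then $\chi-c-w_{n-1}$ is closed on $\mathcal I\times S^{n-1}$. It vanishes on $\mathcal I\times\{v_0\}$ and has integral zero over $S^{n-1}$. By the Künneth formula, it equals $d\xi$ for some $\xi$.

Apply Proposition 2(ii) with $B=\mathcal I\times\mathbb R$ and $\lambda=w_{n-1}+d(t\xi)$. The closed form $\widehat\Theta_k^\lambda$ restricts to $\widehat\Theta_k$ at $t=0$. At $t=1$ it restricts to $\widehat\Theta_k^{\chi-c}$, which is zero by Lemma 3. Hence $\widehat\Theta_k$ is exact, and Proposition 2(i) finishes the proof. ∎

## 6. Agreement with the published definitions

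This section only compares conventions. Nothing in it is used above.

**The graphs.** A Bott–Cattaneo–Rossi diagram of order $k$ [L1, §2.2] is a directed cycle with legs, with $2k$ vertices of the five kinds listed in §2. Number its vertices along the cycle, listing each foot just before the vertex it is attached to.

Two consecutive edges of the cycle have the same type exactly when a leg separates them. So exactly $k$ of the $2k$ possible starting points give odd numbers to the $\theta$-edges of the cycle and even numbers to its $\eta$-edges. Each of these identifies the diagram with some $\Gamma_L$. Thus a diagram $\Gamma$ occurs $k/|\mathrm{Aut}\,\Gamma|$ times in (1), and has the usual weight $1/|\mathrm{Aut}\,\Gamma|$.

**The printed formulas.** Cattaneo and Rossi print the sums for $k=2,3$ [CR, §§6.2–6.3]. The nontrivial cases are $k=2$ with $n$ odd, and $k=3$ with $n$ even.

Each row of the table gives one of their integrands, a corresponding $L$, and their labels for our vertices $1,\dots,2k$. The sign $\varepsilon$ converts our integral into theirs. For odd $n$, it is the sign of the vertex permutation, times $-1$ for each reversed edge. For even $n$, it is the sign of the edge permutation. The last column is $\varepsilon(-1)^{|L|}N/k$, where $N$ is the number of distinct rotations of $L$ by even steps.

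| integrand in [CR] | $L$ | labels | $\omega_{\Gamma_L}$ in these labels | $\varepsilon$ | coefficient |
|---|---|---|---|---|---|
| $\theta_{13}\theta_{24}\eta_{12}\eta_{23}$ | $\{3\}$ | 3142 | $\theta_{31}\eta_{12}\theta_{42}\eta_{23}$ | $-$ | $1$ |
| $\theta_{13}\theta_{24}\eta_{12}\eta_{34}$ | $\varnothing$ | 3124 | $\theta_{31}\eta_{12}\theta_{24}\eta_{43}$ | $+$ | $1/2$ |
| $\theta_{14}\theta_{24}\theta_{34}\eta_{12}$ | $\{2\}$ | 2341 | $\theta_{24}\theta_{34}\theta_{41}\eta_{12}$ | $+$ | $-1$ |
| $\theta_{14}\theta_{26}\theta_{35}\eta_{12}\eta_{34}\eta_{56}$ | $\varnothing$ | 143562 | $\theta_{14}\eta_{43}\theta_{35}\eta_{56}\theta_{62}\eta_{21}$ | $+$ | $1/3$ |
| $\theta_{14}\theta_{26}\theta_{35}\eta_{12}\eta_{23}\eta_{45}$ | $\{3\}$ | 416235 | $\theta_{41}\eta_{12}\theta_{62}\eta_{23}\theta_{35}\eta_{54}$ | $-$ | $1$ |
| $\theta_{14}\theta_{26}\theta_{35}\eta_{12}\eta_{23}\eta_{34}$ | $\{3,5\}$ | 416253 | $\theta_{41}\eta_{12}\theta_{62}\eta_{23}\theta_{53}\eta_{34}$ | $-$ | $-1$ |
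| $\theta_{14}\theta_{25}\theta_{36}\eta_{12}\eta_{23}\eta_{31}$ | $\{1,3,5\}$ | 415263 | $\theta_{41}\eta_{12}\theta_{52}\eta_{23}\theta_{63}\eta_{31}$ | $-$ | $1/3$ |
| $\theta_{16}\theta_{36}\theta_{56}\theta_{24}\eta_{12}\eta_{34}$ | $\{2\}$ | 156342 | $\theta_{16}\theta_{56}\theta_{63}\eta_{34}\theta_{42}\eta_{21}$ | $-$ | $1$ |
| $\theta_{16}\theta_{36}\theta_{56}\theta_{24}\eta_{12}\eta_{23}$ | $\{2,5\}$ | 156342 | $\theta_{16}\theta_{56}\theta_{63}\eta_{32}\theta_{42}\eta_{21}$ | $-$ | $-1$ |
| $\theta_{16}\theta_{36}\theta_{56}\theta_{25}\theta_{45}\eta_{12}$ | $\{2,4\}$ | 136452 | $\theta_{16}\theta_{36}\theta_{65}\theta_{45}\theta_{52}\eta_{21}$ | $-$ | $-1$ |
| $\theta_{14}\theta_{25}\theta_{36}\theta_{45}\theta_{46}\theta_{56}$ | $\{2,4,6\}$ | 425361 | $\theta_{45}\theta_{25}\theta_{56}\theta_{36}\theta_{64}\theta_{14}$ | $-$ | $1/3$ |

These are exactly the coefficients in [CR]. Up to rotation, the only sets not listed are $\{1,3\}$ and $\{2,4\}$ for $k=2$. Their integrands vanish, since they contain a double edge.

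For $k=2$ and even $n$, each of the three listed graphs has a symmetry that exchanges two edges and fixes the others. So both our sum and theirs are zero.

**All orders, $n$ odd.** In our numbering, the orientation of [L1, §2.4] is $(-1)^{k+|L|}$ times a product, over the $\theta$-edges, of a tail factor and a head factor. An end at a bound vertex $j$ contributes its volume form $dx_j$. At a free vertex $j$, the leg, the other incoming edge and the outgoing edge contribute $dz_j^1$, $dz_j^2$ and $dz_j^3\cdots dz_j^m$ respectively.

Take the edges in order and use
$$dz_j^2\,dx_{j-1}\,dz_j^1=dx_{j-1}\,dz_j^1\,dz_j^2.$$
The product becomes our orientation. Hence Leturcq's $Z_k$, with the rotation-invariant forms, equals $(-1)^k\Theta_k$.

**All orders, any $n$.** In [W, §3] and [SW, §2.3], the coefficients are determined, up to a common factor, by the relations that make two-point collisions cancel. The toggle of §4 forces the coefficient of $L\cup\{j\}$ to be minus that of $L$. Every independent set is reached from $\varnothing$ in this way, so these coefficients are proportional to those of (1).

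## References

[B] R. Bott, *Configuration spaces and imbedding invariants*, Turkish J. Math. 20 (1996), 1–17.

[BT] R. Bott and C. Taubes, *On the self-linking of knots*, J. Math. Phys. 35 (1994), 5247–5287.

[BTu] R. Bott and L. W. Tu, *Differential Forms in Algebraic Topology*, Graduate Texts in Mathematics 82, Springer, 1982.

[CR] A. S. Cattaneo and C. A. Rossi, *Wilson surfaces and higher dimensional knot invariants*, Comm. Math. Phys. 256 (2005), 513–537; arXiv:math-ph/0210037.

[K] M. Kontsevich, *Feynman diagrams and low-dimensional topology*, First European Congress of Mathematics, Vol. II, Birkhäuser, 1994, 97–121.

[L1] D. Leturcq, *Generalized Bott–Cattaneo–Rossi invariants of high-dimensional long knots*, J. Math. Soc. Japan 73 (2021), 815–860; arXiv:1907.01712.

[L2] D. Leturcq, *Generalized Bott–Cattaneo–Rossi invariants in terms of Alexander polynomials*, J. Math. Soc. Japan 75 (2023), 1119–1176; arXiv:2003.01007.

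[R] C. A. Rossi, *Invariants of Higher-Dimensional Knots and Topological Quantum Field Theories*, Ph.D. thesis, Universität Zürich, 2002.

[S] K. Sakai, *Configuration space integrals for embedding spaces and the Haefliger invariant*, arXiv:0811.3726.

[SW] K. Sakai and T. Watanabe, *1-loop graphs and configuration space integral for embedding spaces*, arXiv:1002.4696.

[W] T. Watanabe, *Configuration space integral for long $n$-knots and the Alexander polynomial*, Algebr. Geom. Topol. 7 (2007), 47–92; arXiv:math/0609742.

Section and statement numbers refer to the arXiv versions where these are listed.
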